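# The Doty–Walker determinant and a sharper positivity theorem for Macdonald characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing and Liu proved that the modular Schur polynomials indexed by an $n\times n(r-1)$ rectangle form a basis over $\mathbb Q$. We compute the determinant of this basis in every degree, as a specialization of a one-parameter hook formula. For $r\ge3$, the basis theorem then holds over a commutative ring if and only if $(n-1)!$ is invertible in it. Another specialization gives the determinant of the binary Foulkes–Howe map. We also strengthen Jing and Liu's positivity theorem for the Macdonald creation operator, from positivity in $-v$ to positivity in $1-v$.

## 1. Previous results and new results

We use the notation of Macdonald [M]. A cell $\square$ of a partition has arm $A$, leg $L$ and hook length $h=A+L+1$. We put
$$(c)_\lambda=\prod_{(i,j)\in\lambda}(1-cq^{j-1}t^{1-i}).$$

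### 1.1. Modular Schur polynomials

Fix $n\ge1$ and $r\ge2$, and put $a=r-1$ and $N=na$. Let $R$ be the set of partitions with at most $n$ parts, each at most $N$. Let $R_d$ consist of those of size $d$. For a commutative ring $\Bbbk$, let $V(\Bbbk)$ be the module of symmetric polynomials in $x_1,\dots,x_n$ of degree at most $N$ in each variable. It has the basis $\{m_\lambda\}_{\lambda\in R}$. Define
$$\sum_k\mathfrak h_ku^k=\prod_{i=1}^n\frac{1-x_i^ru^r}{1-x_iu},\qquad \mathfrak h_\lambda=\prod_i\mathfrak h_{\lambda_i},\qquad \mathfrak s_\lambda=\det(\mathfrak h_{\lambda_i-i+j}).$$

Doty and Walker [DW, W] conjectured that $\{\mathfrak h_\lambda\}_{\lambda\in R}$ and $\{\mathfrak s_\lambda\}_{\lambda\in R}$ are bases of $V(\mathbb Q)$. Jing and Liu proved this [JL, Theorem 3.4]. They adapted the cohomological argument by which Raicu, Sam, Weyman and Yang [RSWY] showed that the Foulkes–Howe map
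$$\operatorname{Sym}^n(\operatorname{Sym}^{N}\mathbb C^2)\to\operatorname{Sym}^{N}(\operatorname{Sym}^n\mathbb C^2)$$
is an isomorphism. This map is the pullback along $P\mapsto P^a$ on binary forms of degree $n$. Both results are nonvanishing statements in characteristic zero.

We compute both determinants by a different method. Define matrices $M_d(z)$ over $\mathbb Z[z]$ by
$$K_z=\prod_{i,j=1}^n\prod_{l=1}^a(1-z^lx_iy_j)=\sum_d\sum_{\lambda,\mu\in R_d}M_d(z)_{\lambda\mu}\,m_\lambda(x)m_\mu(y).$$
Put $\langle m\rangle=1-z^m$ for $m\neq0$, and $\langle0\rangle=1$. Put
$$C_d=\prod_{\lambda\in R_d}\ \prod_{\substack{2\le i\le n\\ \lambda_i>a(n+1-i)}}\frac{1-i}{n+1-i}.$$

**Theorem A.** For all $n,r,d$,
$$\det M_d(z)=C_d\prod_{\lambda\in R_d}\prod_{\square\in\lambda}\frac{\langle r(L+1)-h\rangle}{\langle rL-h\rangle}.$$

If $\zeta$ is a primitive $r$th root of unity, then
$$K_\zeta=\prod_{i,j}\frac{1-x_i^ry_j^r}{1-x_iy_j}=\sum_{\lambda\in R}\mathfrak h_\lambda(x)m_\lambda(y)=\sum_{\lambda\in R}\mathfrak s_\lambda(x)s_\lambda(y).\tag{1}$$
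The Kostka matrix restricted to $R_d$ is unitriangular. So the integer $\delta_d=\det M_d(\zeta)$ is the determinant of either family, in degree $d$, with respect to the monomial basis.

Write $\{m\}=m$ for $m\ne0$, and $\{0\}=1$.

**Theorem B.**

1. We have
$$\delta_d=C_d\prod_{\lambda\in R_d}\ \prod_{\square\in\lambda,\ r\mid h}\frac{\{L+1-h/r\}}{\{L-h/r\}}.$$
2. Let $r\ge3$. A prime $p$ divides some $\delta_d$ if and only if $p<n$. Hence each of $\{\mathfrak h_\lambda\}_{\lambda\in R}$ and $\{\mathfrak s_\lambda\}_{\lambda\in R}$ is a basis of $V(\Bbbk)$ if and only if $(n-1)!$ is invertible in $\Bbbk$.
3. In the bases of monomials in the coefficients of the forms, the Foulkes–Howe map has determinant
$$\pm\prod_dC_d\cdot\prod_{\lambda\in R}\prod_{\square\in\lambda}\frac{\{a(L+1)-A\}}{\{aL-A-1\}}.$$
In particular, it remains an isomorphism in every characteristic $p>na$.

For $r=2$ we have $\mathfrak h_k=e_k$, and both families are bases over $\mathbb Z$. Thus Theorem B settles the basis problem for all $n$, $r$ and $\Bbbk$. The proofs of Theorems A and B use neither [JL] nor [RSWY].

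### 1.2. Macdonald characters

Here and in Section 5, $n$ denotes a degree, $s=1/t$, and $\langle\cdot,\cdot\rangle$ is the Hall inner product. Let $\widehat\Delta_c$ act on $J_\lambda[X(1-q)/(1-t)]$ by $(c)_\lambda$. Let $H(w)$ be multiplication by $\sum_jh_jw^j$. In the normalization of [JL, §8], the creation operator and the Macdonald characters of Ben Dali and D'Adderio [BD] are
$$G(u,v)=\sum_nG_n(v)u^n=\widehat\Delta_{1/v}H(-uv)\widehat\Delta_{1/v}^{-1},$$
$$\widetilde\theta_\mu(v_1,\dots,v_k)=(-1)^{|\mu|}\langle p_\mu,\;G(1,v_1)G(s,v_2)\cdots G(s^{k-1},v_k)1\rangle.$$

Jing and Liu [JL, Theorem 8.2 and Corollary 8.3] proved that
$$t^{|\mu|}\langle G_n(v)p_\mu,p_\nu\rangle\in\mathbb N[q-1,t-1,-v],$$
$$(-1)^{|\mu|}t^{2(k-1)|\mu|}\widetilde\theta_\mu\in\mathbb Q_{\ge0}[q-1,t-1,-v_1,\dots,-v_k].$$

Let $\mathcal N_m$ be the set of polynomials in $q-1$, $t-1$ and $1-v$ (or the $1-v_i$) with nonnegative integer coefficients and no monomial of total degree less than $m$.

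**Theorem C.** For all $n\ge0$, $k\ge1$ and partitions $\mu,\nu$:

1. $t^{|\mu|}\langle G_n(v)p_\mu,p_\nu\rangle\in\mathcal N_n$.
2. $(-1)^{|\mu|}t^{2(k-1)|\mu|}\,\widetilde\theta_\mu(v_1,\dots,v_k)\in\mathcal N_{|\mu|}$.
3. $(-1)^{|\mu|}t^{(k-1)|\mu|}\,\widetilde\theta_\mu(v,\dots,v)\in\mathcal N_{|\mu|}$, where $v$ is repeated $k$ times.

Since $1-v=1+(-v)$, this implies both results of Jing and Liu. The identity $G_n(v)1=\prod_{j=0}^{n-1}(q^j-v)\,h_n$ shows that neither the centre $v=1$ nor the order $n$ can be increased.

Unlike positivity in $-v$, Theorem C survives the Jack limit. Put $t=1+\gamma$, $q=1+\alpha\gamma$ and $v_i=1+\alpha\gamma\lambda_i$, with the $\lambda_i$ as variables. Then part 2 gives
$$(-\gamma)^{-|\mu|}\,t^{2(k-1)|\mu|}\,\widetilde\theta_\mu\in\mathbb N[\gamma,\alpha,-\alpha\lambda_1,\dots,-\alpha\lambda_k].\tag{2}$$
At $\gamma=0$ the left side is $(-1)^{|\mu|}\alpha^{\ell(\mu)}z_\mu$ times the Jack character [BD]. Ben Dali and Dołęga [BDo] proved that Jack characters are positive in $\alpha-1$, in all multirectangular coordinates. In the row coordinates, (2) sharpens $\alpha-1$ to $\alpha$.

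Conjecture 4 of [BD] is statement (2) with the weaker variable $\alpha-1$ but the smaller factor $t^{(k-1)|\mu|}$. So we prove that conjecture up to a power of $t$. We obtain the conjectured power only when the $v_i$ are equal.

## 2. Two counting lemmas

Write $(w)_k=(w;w)_k$, and let ${m\brack k}$ be the Gaussian binomial coefficient in $w$. For $1\le i\le W$ and $1\le j\le n$, put
$$e_W(i,j)=\sum_{\lambda\subseteq(W^n)}w^{|\lambda|}\Big(\#\{\square:A=i,\ L=j-1\}-\#\{\square:A=i-1,\ L=j\}\Big).$$
Cells of these two kinds also appear in the work of Loehr and Warrington [LW].

**Lemma 1.** With $g=i+j$,
$$e_W(i,j)={g\brack j}{W+n-g\brack n-j}\frac{w^g\,\big(w^{i(n-j)}-w^{j(W-i)}\big)}{1-w^g}.$$
In particular, $e_N(aj,j)=0$ for $1\le j\le n$.

*Proof.* Encode $\lambda$ by its boundary word, with $W$ letters $\mathsf E$ and $n$ letters $\mathsf N$. A cell corresponds to an $\mathsf E$ together with a later $\mathsf N$. Its arm and leg count the letters $\mathsf E$ and $\mathsf N$ strictly between the two. For any word $\sigma$, let $|\sigma|$ be the number of such pairs.

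A cell of either kind amounts to a factorization $U\sigma U'$ in which $\sigma$ has $i$ letters $\mathsf E$ and $j$ letters $\mathsf N$, subject to the following conditions.

- First kind: $U$ ends in $\mathsf E$ and $\sigma$ ends in $\mathsf N$.
- Second kind: $\sigma$ begins with $\mathsf E$ and $U'$ begins with $\mathsf N$.

The sums of $w^{|\sigma|}$ over the two kinds of $\sigma$ are, respectively,
$${g\brack j}\frac{w^g(w^{-j}-1)}{1-w^g}\qquad\text{and}\qquad{g\brack j}\frac{w^g(w^{-i}-1)}{1-w^g}.$$

Fix $\omega=UU'=\omega_1\cdots\omega_m$. When $U$ has length $k$, put $f_k=w^{\,j\,\#\mathsf E(U)+i\,\#\mathsf N(U')}$, so that $w^{|\lambda|}=w^{|\omega|+|\sigma|}f_k$. We have $f_k=w^jf_{k-1}$ if $\omega_k=\mathsf E$, and $f_k=w^{-i}f_{k-1}$ if $\omega_k=\mathsf N$. Therefore
$$(w^{-j}-1)\sum_{\omega_k=\mathsf E}f_k-(w^{-i}-1)\sum_{\omega_k=\mathsf N}f_{k-1}=f_0-f_m=w^{i(n-j)}-w^{j(W-i)}.$$
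Finally, $\sum_\omega w^{|\omega|}={W+n-g\brack n-j}$. ∎

Let $\mathcal P_d$ be the set of partitions of $d$ with at most $n$ parts.

**Lemma 2.** For every $d$,
$$\sum_{\lambda\in\mathcal P_d}\Big(\#\{\square:A=a(L+1)\}-\#\{\square:A+1=aL\}\Big)=\sum_{j=1}^n\#\{\lambda\in\mathcal P_d:\lambda_{n+1-j}>aj\}.$$

*Proof.* For $1\le j,m\le n$, put $k=j+m-n-1$ and
$$c_{jm}=\frac{(-1)^kw^{\binom{k+1}2}}{(w)_k(w)_{n-j}(w)_{n-m}},$$
with $c_{jm}=0$ if $k<0$. Then $c_{jm}=c_{mj}$.

The left side of the lemma has generating function $\sum_je_\infty(aj,j)$. Letting $W\to\infty$ in Lemma 1 and applying the $q$-binomial theorem gives
$$e_\infty(i,j)=\frac{w^{j+i(n-j+1)}(w^{i+1};w)_{j-1}}{(w)_j(w)_{n-j}}=\sum_{m=1}^nc_{jm}w^{im}\frac{w^j}{1-w^j}.\tag{3}$$

Partitions with at most $n$ parts, exactly $b$ of which exceed $i$, have generating function
$$\frac{w^{(i+1)b}}{(w)_b}{i+n-b\brack n-b}=\sum_{l=0}^{n-b}\frac{(-1)^lw^{\binom l2+(i+1)(b+l)}}{(w)_b(w)_l(w)_{n-b-l}}.$$
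Sum over $b\ge n+1-j$, put $m=b+l$, and use the telescoping identity
$$\sum_{l=0}^k(-1)^lw^{\binom l2}{m\brack l}=(-1)^kw^{\binom{k+1}2}{m-1\brack k}.$$
It follows that the partitions with $\lambda_{n+1-j}>i$ have generating function
$$\sum_{m=1}^nc_{jm}w^{im}\frac{w^m}{1-w^m}.\tag{4}$$
Put $i=aj$ in (3) and (4) and sum over $j$. The two double sums are exchanged by $j\leftrightarrow m$. ∎

## 3. Proof of Theorem A

Recall from [M, VI (4.13), (6.19)] that
$$\prod_{i,j}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\qquad b_\lambda=\frac1{\langle P_\lambda,P_\lambda\rangle_{q,t}}=\prod_{\square\in\lambda}\frac{1-q^At^{L+1}}{1-q^{A+1}t^L}.\tag{5}$$
At $t=q^{-a}$ and $q=1/z$, the left side is $K_z$. The $P_\lambda$ can have poles there, so we cannot specialize term by term. Instead we construct a second deformation of $K_z$, supported on $R$. It uses a $q$-analogue of the Dunkl pairing. Step 2 below is analogous to the nondegeneracy of that pairing at integer parameters [DJO].

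Let $\mathcal O$ be the local ring of $\mathbb Q(q)[t]$ at $t=q^{-a}$, with maximal ideal $\mathfrak m$. The case $d=0$ is trivial, so fix $d\ge1$. Define $\Delta_uP_\lambda=(u)_\lambda P_\lambda$.

**Step 1. In the monomial basis of degree $d$, the operator $\Delta_u$ has entries in $\mathcal O[u]$.**

We may work in $d$ variables. Macdonald's difference operators have entries in $\mathbb Z[q,t]$ in the monomial basis. Their eigenvalues are the elementary symmetric functions of the $q^{\lambda_i}t^{d-i}$ [M, VI §§3–4]. Moreover,
$$\sum_{(i,j)\in\lambda}(q^{j-1}t^{1-i})^k=\sum_{i=1}^dt^{k(1-i)}\frac{1-q^{k\lambda_i}}{1-q^k}.$$
By Newton's identities, $\Delta_u$ is therefore a polynomial in Macdonald's operators with coefficients in $\mathbb Q(q)[t^{\pm1},u]$. This proves the claim.

The kernel of restriction to $n$ variables is spanned by the $m_\lambda$ with $\ell(\lambda)>n$, and also by the corresponding $P_\lambda$. So $\Delta_u$ acts on symmetric polynomials in $n$ variables. There, write $P_\lambda=\sum_\mu U_{\lambda\mu}m_\mu$ for $\lambda,\mu\in\mathcal P_d$. The matrix $U$ is unitriangular, and
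$$D(u)=U^{-1}\operatorname{diag}\big((u)_\lambda\big)\,U$$
has entries in $\mathcal O[u]$.

**Step 2. The matrix $\Gamma=\big(\langle\Delta_{t^n}m_\lambda,m_\mu\rangle_{q,t}\big)_{\lambda,\mu\in\mathcal P_d}$ is invertible over $\mathcal O$.**

Its entries lie in $\mathcal O$, by Step 1 and because each $1-t^k$ with $k\ge1$ is a unit. If $\ell(\lambda)>n$, the cell $(n+1,1)$ gives $(t^n)_\lambda=0$. So the bilinear form descends to $n$ variables, and
$$U\Gamma U^{\mathsf T}=\operatorname{diag}\big((t^n)_\lambda/b_\lambda\big).$$

For $(i,j)\ne(0,0)$, the factor $1-q^it^j$ has valuation $1$ if $i=aj$, and $0$ otherwise. Hence the valuation of $\prod_{\mathcal P_d}b_\lambda$ is the left side of Lemma 2. The valuation of $\prod_{\mathcal P_d}(t^n)_\lambda$ is its right side. So $\det\Gamma$ is a unit.

**Step 3. Changing the deformation.**

By Steps 1 and 2, the matrix
$$Q(u)=\Gamma^{-1}D(u)=U^{\mathsf T}\operatorname{diag}\Big(b_\lambda\frac{(u)_\lambda}{(t^n)_\lambda}\Big)U$$
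has entries in $\mathcal O[u]$. Since $t^n\equiv q^{-N}\pmod{\mathfrak m}$, we get
$$Q(t^n)\equiv Q(q^{-N})\pmod{\mathfrak m}.$$

By (5), the $R_d\times R_d$ submatrix of $Q(t^n)$ reduces to $M_d(1/q)$. On the other hand, $(q^{-N})_\lambda=0$ whenever $\lambda_1>N$. So the same submatrix of $Q(q^{-N})$ involves only the $R_d\times R_d$ submatrix of $U$, which is unitriangular. Taking determinants,
$$\det M_d(1/q)\equiv\prod_{\lambda\in R_d}b_\lambda\cdot\prod_{\lambda\in R_d}\frac{(q^{-N})_\lambda}{(t^n)_\lambda}\pmod{\mathfrak m}.\tag{6}$$

**Step 4. Evaluation.**

Put $\tau=q^at$. Since $e_N(aj,j)=0$, each factor $1-\tau^j$ occurs equally often in the numerator and the denominator of $\prod_{R_d}b_\lambda$. Cancel these factors, then set $q=1/z$ and $t=z^a$. We obtain the hook product of Theorem A, because
$$a(L+1)-A=r(L+1)-h,\qquad aL-A-1=rL-h.$$

In the second product of (6), the cell $(i,j)$ contributes
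$$\frac{1-q^k\tau^{1-i}}{1-q^k\tau^{n+1-i}},\qquad k=j-1-a(n+1-i).$$
As $\tau\to1$, this tends to $1$ if $k\neq0$, and to $(1-i)/(n+1-i)$ if $k=0$. Row $i$ contains a cell with $k=0$ exactly when $\lambda_i>a(n+1-i)$. For $\lambda\in R$ this forces $i\ge2$. So the second product tends to $C_d$. ∎

## 4. Proof of Theorem B

### The two determinants

Let $\xi$ be a root of unity whose order $\ell$ divides $r$, and let $z\to\xi$ in Theorem A. A cell with $\ell\nmid h$ contributes $(1-\xi^{-h})/(1-\xi^{-h})=1$.

For the other cells, each argument $m$ is a multiple of $\ell$, and $\langle m\rangle\sim m(1-z/\xi)$ if $m\neq0$. By Lemma 1, the argument $0$ occurs equally often in the numerator and the denominator. So the powers of $1-z/\xi$ cancel, and
$$\det M_d(\xi)=C_d\prod_{\lambda\in R_d}\ \prod_{\square\in\lambda,\ \ell\mid h}\frac{\{r(L+1)-h\}}{\{rL-h\}}.\tag{7}$$
For $\ell=r$, the same count lets us divide each nonzero argument by $r$. This proves part 1.

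For $\ell=1$, write a binary form with constant coefficient $1$ as $P(u)=\prod_i(1-x_iu)$. The Foulkes–Howe map sends the monomial indexed by $\lambda\in R$ to $\prod_{j=1}^n[u^{\lambda_j}]P(u)^a$. This is the coefficient of $m_\lambda(y)$ in $K_1$. The monomials of degree $N$ in the coefficients of $P$ become the $\pm e_{\mu'}(x)$ with $\mu\in R$, which form a $\mathbb Z$-basis of $V(\mathbb Z)$.

So the determinant of the map is $\pm\prod_d\det M_d(1)$. Every integer factor in (7), including those of $C_d$, has absolute value at most $na$. This proves part 3.

### The prime divisors

We prove part 2 in three cases.

**Case $p\ge n$.** In part 1 we have $0\le L\le n-1$. Also $1\le h/r\le n-1$, since $h\le rn-1$. So every integer factor, including those of $C_d$, is nonzero and of absolute value less than $p$. Hence $p\nmid\delta_d$.

**Case $p<n<2p$.** Put $n_k(d)=\#\{\lambda\in R_d:\lambda_{k+1}>a(n-k)\}$. Then
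$$C_d=\pm\prod_{k=1}^{n-1}\Big(\frac k{n-k}\Big)^{n_k(d)},\qquad\text{so}\qquad v_p(C_d)=n_p(d)-n_{n-p}(d).$$
The least $d$ with $n_k(d)>0$ is $d_k=(k+1)(a(n-k)+1)$, and $n_k(d_k)=1$. Since $a\ge2$,
$$d_{n-p}-d_p=(a-1)(2p-n)>0.$$
Thus $v_p(C_d)=1$ for $d=d_p$.

Each Laurent polynomial $\langle m\rangle$ has content $1$. By Theorem A and Gauss's lemma, $\det M_d(z)\in\mathbb Z[z]$ has content $|C_d|$. Hence $\delta_d\in p\mathbb Z[\zeta]\cap\mathbb Z=p\mathbb Z$.

**Case $n\ge2p$.** We construct a linear relation modulo $p$. Split $\{1,\dots,n\}$ into sets $I_0,I_1,I_2$ with $|I_0|,|I_1|\ge p-1$ and $I_2=\{n\}$. Put $X_i=x_i^r$ and $Y_j=y_j^r$, and let $\operatorname{Van}$ denote the Vandermonde product.

For $f\in\mathbb Z[y_1,\dots,y_n]^{S_n}$, keep those monomials of $\operatorname{Van}(y)f$ in which, for all $b$ and all $j\in I_b$, the exponent of $y_j$ is congruent to $b$ modulo $r$. The result is alternating in each $I_b$. It can therefore be written as
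$$\bar f(Y)\prod_{b=0}^2\Big(\operatorname{Van}(Y_{I_b})\prod_{j\in I_b}y_j^b\Big),$$
where $\bar f$ has integer coefficients and is symmetric in each $Y_{I_b}$. In $\bar f$, substitute
$$Y_n\mapsto u,\qquad e_k(Y_{I_b})\mapsto(-u)^k\quad(b=0,1;\ 1\le k\le|I_b|).$$
Let $\varphi(f)\in\mathbb Z$ be the coefficient of $u^{p-1}$ in the result.

By Cauchy's determinant,
$$\operatorname{Van}(x)\operatorname{Van}(y)K_\zeta=\prod_{i,j}(1-X_iY_j)\cdot\det\Big(\frac1{1-x_iy_j}\Big).$$
Our selection of monomials replaces the entry in row $i$ and column $j\in I_b$ by $(x_iy_j)^b/(1-X_iY_j)$. Expand along the three groups of columns and apply Cauchy's determinant to each minor. This gives
$$\operatorname{Van}(x)\,\overline{K_\zeta}=\sum_{J}g_J(x)\prod_{b\ne b'}\ \prod_{i\in J_b,\ j\in I_{b'}}(1-X_iY_j).$$
Here $J=(J_0,J_1,J_2)$ runs over the ordered set partitions with $|J_b|=|I_b|$, and $g_J\in\mathbb Z[x]$.

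For $b=0,1$, the substitution sends $\prod_{j\in I_b}(1-X_iY_j)$ to $(1-X_iu)^{-1}$ modulo $u^p$. So the factors with $i\in J_0\cup J_1$ cancel modulo $u^p$. The single $i\in J_2$ contributes $(1-X_iu)^{-2}$, whose coefficient of $u^{p-1}$ is $pX_i^{p-1}$. Since $\operatorname{Van}(x)$ is nonzero modulo $p$, (1) gives
$$\sum_{\lambda\in R}\varphi(s_\lambda)\,\mathfrak s_\lambda(x)\equiv0\pmod p.$$

It remains to see that this relation is nontrivial. Consider the numbers $b+rk$ for $b=0,1$ and $0\le k<|I_b|$, together with $2+r(p-1)$. As $r\ge3$, these $n$ numbers are distinct and less than $rn$. So they are the numbers $\lambda_i+n-i$ for some $\lambda\in R$. The bialternant formula gives $\overline{s_\lambda}=\pm Y_n^{p-1}$, hence $\varphi(s_\lambda)=\pm1$.

Thus $p$ divides some $\delta_d$. Finally, either family is a basis of $V(\Bbbk)$ exactly when $\prod_d\delta_d$ is invertible in $\Bbbk$. ∎

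## 5. Proof of Theorem C

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$, and put $\mathcal C=\mathbb Q_{\ge0}[q-1][p_1,p_2,\dots]$. Let $\mathcal S_k=\mathbb Z[q][y_1,\dots,y_k]^{S_k}$, and write $1_k$ for its constant polynomial $1$. The Hall–Littlewood polynomials form a $\mathbb Z[q]$-basis of $\mathcal S_k$. Define a $\mathbb Z[q]$-linear map $S:\mathcal S_k\to\Lambda[q]$ by
$$S\big(P_\rho(y_1,\dots,y_k;q)\big)=(-1)^kP_{\rho+(1^k)}[-X;q].$$

We use two known results.

**(a)** [JL, Corollary 7.4 and its proof.] For all $k$ and all partitions $\sigma$, we have $S(p_\sigma(y_1,\dots,y_k))\in\mathcal C$.

**(b)** The five-term relation [GM], in the form used in [JL, §8.1]. Let $P(w)$ be multiplication by $\operatorname{Exp}[wX/(1-s)]$. There is a series of operators $F(u)=1+O(u)$, independent of $c$ and $w$, such that
$$\widehat\Delta_cP(w)\widehat\Delta_c^{-1}=F(cw)P(w).$$

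### 5.1. A shuffle formula

For a subset $I$ of the indices of the variables, put
$$A_I=\prod_{i\in I,\ j\notin I}\frac{y_i-qy_j}{y_i-y_j}.$$
For $f\in\mathcal S_k$ and $g\in\mathcal S_l$, define
$$f*g=\sum_{I\subseteq\{1,\dots,k+l\},\ |I|=k}A_I\,f(y_I)\,g(y_{I^c}).$$
This lies in $\mathcal S_{k+l}$, because its product with the Vandermonde is an alternating polynomial. The product $*$ is associative. Multiplication by $p_m(y)$ is a derivation of $*$, which we denote by $\partial_m$.

Let $\pi_M$ be the specialization $X\mapsto-(y_1+\dots+y_M)$. The symmetrization formula [M, III (2.2)] gives
$$\pi_MS(f)=(-1)^k(y_1\cdots y_kf)*1_{M-k}\qquad(f\in\mathcal S_k,\ M\ge k).\tag{8}$$
Extend $S$ and $*$ linearly over symmetric functions of $X$, and write $Y_k=y_1+\dots+y_k$. By (8) and associativity,
$$S(f*g)=S\big(f\cdot(Sg)[X+Y_k]\big)\qquad(f\in\mathcal S_k).\tag{9}$$

**Lemma 3.** For every symmetric function $f$,
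$$G_n(v)f=S\Big(\sum_{k=0}^nq^{\binom k2}(-v)^{n-k}\,\big(f[X+(1-s)Y_k]\,1_k\big)*1_{n-k}\Big).$$

*Proof.* We follow the idea of [JL, Proposition 8.1], but work in finitely many variables. By [M, VI (5.1), (4.14)], $\pi_M$ sends $J_\lambda[X(1-q)/(1-t)]$ to a nonzero multiple of $P_{\lambda'}(y;1/t,1/q)$. So all our operators descend to $M$ variables.

Let $T_I$ replace $y_i$ by $sy_i$ for each $i\in I$. Macdonald's operator
$$\mathcal D(z)=\sum_I(-z)^{|I|}q^{\binom{|I|}2}A_IT_I$$
has eigenvalue $\prod_{j=1}^M(1-zq^{j-1}s^{\lambda'_j})$ on this polynomial. Telescoping down each column of $\lambda$ shows that $\mathcal D(z)=(z;q)_M\,\widehat\Delta_{sz}\widehat\Delta_z^{-1}$. By (b),
$$P(w)\mathcal D(z)P(w)^{-1}=F(szw)^{-1}\mathcal D(z)F(zw).$$
We have $P(w)T_IP(w)^{-1}=\prod_{i\in I}(1-wy_i)\,T_I$. Comparing the terms with equal exponents of $z$ and $w$ gives
$$F(su)^{-1}F(u)=\sum_Iq^{\binom{|I|}2}\prod_{i\in I}(uy_i)\,A_IT_I.$$

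Since $H(w)=P(sw)^{-1}P(w)$, relation (b) also gives
$$\widehat\Delta_cH(w)\widehat\Delta_c^{-1}=P(sw)^{-1}F(scw)^{-1}F(cw)P(w).$$
Taking $c=1/v$ and $w=-uv$, we obtain an operator of Kirillov–Noumi type [KN]:
$$G(u,v)=\sum_Iq^{\binom{|I|}2}\prod_{i\in I}(-uy_i)\prod_{j\notin I}(1+uvy_j)\,A_IT_I.\tag{10}$$

Now $T_I$ acts as $X\mapsto X+(1-s)\sum_{i\in I}y_i$. Also, $(y_1\cdots y_l)*1_{m-l}=e_l(y_1,\dots,y_m)$. By (8), the coefficient of $u^n$ in (10), applied to $\pi_Mf$, is therefore $\pi_M$ of the claimed expression. This holds for all large $M$, which proves the lemma. ∎

### 5.2. A logarithmic derivative

Work in $\prod_k\mathcal S_k[v]$ with the product $*$. Put
$$B_k=\prod_{j=1}^k(q^j-1),\qquad\beta_k(v)=\prod_{j=0}^{k-1}(q^j-v),$$
$$\mathcal E=\sum_{k\ge0}q^{\binom k2}1_k,\qquad\mathcal I(v)=\sum_{k\ge0}(-v)^k1_k,\qquad D_m=\sum_{k\ge1}B_{k-1}\,h_m(y_1,\dots,y_k).$$
The next lemma performs all the cancellation needed to expand around $v=1$.

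**Lemma 4.** We have $\mathcal E*\mathcal I(v)=\sum_k\beta_k(v)1_k$, and $\partial_m\mathcal E=D_m*\mathcal E$ for $m\ge1$.

*Proof.* For any polynomial $g$,
$$\sum_{I\subseteq\{1,\dots,k\}}q^{\binom{|I|}2}(-v)^{k-|I|}A_I\prod_{i\in I}g(y_i)=\frac{\det\big(y_i^{k-j}(q^{j-1}g(y_i)-v)\big)}{\det(y_i^{k-j})}.\tag{11}$$
Indeed, expand the numerator by linearity in the rows. The term indexed by $I$ is $q^{(k-1)|I|}(-v)^{k-|I|}\prod_{i\in I}g(y_i)$ times the Vandermonde determinant with $y_i$ replaced by $y_i/q$ for $i\in I$.

Taking $g=1$ proves the first identity. In particular, $\mathcal I(1)$ is the inverse of $\mathcal E$.

Now take $v=1$ and $g=1+\varepsilon y^m$, and extract the coefficient of $\varepsilon$. On the left of (11) we get the $\mathcal S_k$-component of $(\partial_m\mathcal E)*\mathcal I(1)$. On the right, the first column is $\varepsilon y_i^{m+k-1}$. For $j\ge2$, column $j$ is $(q^{j-1}-1)y_i^{k-j}+O(\varepsilon)$. So the coefficient of $\varepsilon$ is $B_{k-1}h_m(y_1,\dots,y_k)$. Hence $(\partial_m\mathcal E)*\mathcal E^{-1}=D_m$. ∎

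### 5.3. Conclusion

Fix $\mu$. For $Z\subseteq\{1,\dots,\ell(\mu)\}$, write $\partial_Z=\prod_{i\in Z}\partial_{\mu_i}$. Lemma 3 gives
$$t^{|\mu|}G_n(v)p_\mu=\sum_Z\ \prod_{i\notin Z}t^{\mu_i}p_{\mu_i}\prod_{i\in Z}(t^{\mu_i}-1)\cdot S\Big(\big[(\partial_Z\mathcal E)*\mathcal I(v)\big]_n\Big),\tag{12}$$
where $[\,\cdot\,]_n$ is the component in $n$ variables.

Apply the derivations in increasing order of $i$. By Lemma 4, each one either acts on an existing factor $D_m$, or acts on $\mathcal E$ and creates a new factor. Therefore
$$\big[(\partial_Z\mathcal E)*\mathcal I(v)\big]_n=\sum\beta_{k_0}(v)\prod_{b=1}^lB_{k_b-1}\cdot f_1*\cdots*f_l*1_{k_0}.\tag{13}$$
The sum runs over set partitions $Z=Z_1\sqcup\dots\sqcup Z_l$, with blocks ordered by their minima, and over $k_0\ge0$ and $k_1,\dots,k_l\ge1$ with sum $n$. The factors are
$$f_b=h_{\mu_{\min Z_b}}\prod_{i\in Z_b,\ i\neq\min Z_b}p_{\mu_i}\in\mathcal S_{k_b}.$$

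Each $f_b$ is a nonnegative rational combination of the $p_\sigma$. Using (a) and (9) from right to left, we obtain
$$S(f_1*\cdots*f_l*1_{k_0})\in\mathcal C\cap\Lambda[q].$$
The set $\mathcal C\cap\Lambda[q]$ is closed under multiplication by power sums. The Hall pairing of any of its elements with $p_\nu$ lies in $\mathbb N[q-1]$.

Each of $t^{\mu_i}-1$, $q^j-1$ and $q^j-v=(q^j-1)+(1-v)$ lies in $\mathcal N_1$. In a term of (12)–(13), the number of such factors is
$$|Z|+\sum_{b=1}^l(k_b-1)+k_0=n+|Z|-l\ \ge\ n.$$
This proves part 1.

For part 2, expand
$$(-1)^{|\mu|}\widetilde\theta_\mu=\sum_{n_1+\dots+n_k=|\mu|}t^{-\sum_j(j-1)n_j}\,\langle p_\mu,\;G_{n_1}(v_1)\cdots G_{n_k}(v_k)1\rangle.$$
The $j$th operator acts in degree $n_{j+1}+\dots+n_k$, and these degrees sum to $\sum_j(j-1)n_j$. So, by part 1, the pairing times $t^{\sum_j(j-1)n_j}$ has nonnegative rational coefficients in $q-1$, $t-1$ and the $1-v_i$. It has no monomial of degree less than $|\mu|$.

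These coefficients are integers, because Lemma 3 shows that $G_n(v)$ preserves $\Lambda[q,t^{\pm1},v]$. After multiplying by $t^{2(k-1)|\mu|}$, the remaining exponent of $t$ is $2\sum_j(k-j)n_j\ge0$. This proves part 2.

For part 3, fix $v$. The operators $G(u,v)$ commute for different $u$, since they are conjugates of multiplication operators by the same $\widehat\Delta_{1/v}$. Reverse their order in the definition of $\widetilde\theta_\mu$. The argument for part 2 then needs only the power of $t$ with exponent
$$\sum_j(k-j)n_j+\sum_j(j-1)n_j=(k-1)|\mu|.\qquad∎$$
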